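\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\poly}{\mathrm{poly}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bs}{\setminus}
\newcommand{\sub}[1]{N\langle #1\rangle}

\title{Subexponential Vertex Sparsifiers for\\ Weighted $c$-Edge Connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the size of vertex sparsifiers for $c$-edge connectivity in graphs with real edge weights, up to a logarithmic factor in the exponent. Every undirected graph with $k$ terminals and weights at least $1$ has a sparsifier with $k\cdot c^{O(\sqrt c)}$ edges that preserves all terminal cut values up to $c$, including multiway cuts. Conversely, $k\cdot 2^{\Omega(\sqrt c)}$ edges can be necessary even when all weights lie in $[1,2]$. The polynomial bounds known for integer weights therefore do not extend to real weights. For cuts into two sides, we construct the sparsifier in $c^{O(\sqrt c)}\poly(m)$ time, and in nearly-linear time when $c$ is constant. The upper bound comes from finding $\sqrt c$ nested regions such that any small cut is sparse between some two of them, and has few possible behaviors from there inward.
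\end{abstract}

\section{Introduction}

A vertex sparsifier replaces a large graph by a small one that behaves the same way on a set $S$ of $k$ terminals. Motivated by dynamic connectivity, Liu, Peng and Sellke~\cite{LPS19} and Chalermsook, Das, Laekhanukit and Vaz~\cite{CDLV19} studied sparsifiers that are exact for all cuts up to a threshold $c$. This theory has been developed for unit and integer weights. Exact sparsifiers for effective resistances, namely Schur complements, are indifferent to the numerical values of the weights, and it is natural to ask to what extent the same holds for cuts.

We consider arbitrary real weights, scaled so that each is at least $1$. The threshold $c\ge2$ is an integer throughout. For a partition $\cP$ of $S$, let $\lambda_G(\cP)$ be the least weight of a set of edges whose removal disconnects terminals in different parts.

\begin{definition}\label{def:Equivalent}
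Weighted graphs $G$ and $H$ containing $S$ are \emph{$(S,c)$-cut-equivalent} if
\[
\min\{c,\lambda_G(\cP)\}=\min\{c,\lambda_H(\cP)\}
\]
for every partition $\cP$ of $S$ into two parts. They are \emph{$(S,c)$-multiway-equivalent} if this holds for partitions into any number of parts.
\end{definition}

Our main result is that the number of edges needed per terminal is subexponential in $c$, whatever the precision of the weights.

\begin{theorem}\label{thm:Main}
Let $G$ be an undirected graph with $m$ edges, real weights at least $1$, and a set $S$ of $k$ terminals. There is a graph with $k\cdot c^{O(\sqrt c)}$ edges that is $(S,c)$-multiway-equivalent to $G$. With high probability, we can construct an $(S,c)$-cut-equivalent graph of this size
\begin{enumerate}
\item\label{part:Poly} in $c^{O(\sqrt c)}\cdot\poly(m)$ time, or
\item\label{part:Linear} in $m\cdot c^{O(c^{3/2})}\cdot\log^{O(c)}m$ time.
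\end{enumerate}
\end{theorem}

The square root is the correct exponent, and the theorem has no analog for directed graphs.

\begin{theorem}\label{thm:Lower}
Let $c\ge3$ and $D=\lfloor\sqrt{c-2}\rfloor$.
\begin{enumerate}
\item\label{part:Undirected} For every $k\ge D+2$, there is an undirected graph with $k$ terminals and weights in $[1,2]$ such that every $(S,c)$-cut-equivalent graph has at least $\lfloor k/(D+2)\rfloor\cdot2^D$ edges.
\item\label{part:Directed} For every $k\ge c$, there is a directed graph with $k$ terminals and weights in $[1,2]$ such that every graph with the same directed terminal cut values up to $c$ has at least $\binom{k-2}{c-2}$ edges.
\end{enumerate}
The sparsifier may use new vertices and arbitrary nonnegative weights. The same quantities are lower bounds on the number of bits in any encoding of these cut values.
\end{theorem}

For unit weights, the first constructions had size exponential in $c$: $k\cdot O(c)^c$ in~\cite{LPS19} and $k\cdot3^c$ in~\cite{CDLV19}. These were improved to $O(kc^4)$ for integer weights~\cite{CDK+21}, and then to $O(kc^3)$ by Liu~\cite{Liu23}, using the cut-covering method of Kratsch and Wahlstr\"om~\cite{KW20}. For multiway cuts in unweighted graphs of total terminal degree $\kappa$, quasipolynomial bounds~\cite{Wah22,ESW26} were recently improved to $\kappa^6+\kappa$ by Sheng and Xiao~\cite{SX26}. The polynomial bounds all encode cut values as ranks, and so rely on integrality. If the weights are multiples of $1/q$, scaling gives only $O(k(qc)^3)$ edges.

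For real weights and no threshold, the classical construction has $2^{2^k}$ vertices~\cite{HKNR98}, and size $2^{\Omega(k)}$ is known to be necessary~\cite{KR13,KPZ19}. In those examples, the cut values are exponentially larger than the smallest weight. We are not aware of an earlier upper bound for real weights that is subexponential in $c$, or of a lower bound that is superpolynomial in $c$.

As in~\cite{LPS19}, a nearly-linear time construction can be combined with divide-and-conquer over time~\cite{Epp94,PSS19}.

\begin{theorem}[Offline weighted connectivity]\label{thm:Dynamic}
Consider an offline sequence of $T$ operations on an initially empty graph. Each inserts or deletes an edge of real weight at least $1$, or asks for the minimum of $c$ and the maximum flow between two vertices. With high probability, the sequence can be processed exactly in $c^{O(c^{3/2})}\log^{O(c)}T$ time per operation.
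\end{theorem}

We note two consequences and the main questions left open.
\begin{enumerate}
\item If the edges at terminals have total weight $\kappa$, taking $c>\kappa$ gives a graph with $\kappa^{O(\sqrt\kappa)}$ edges that preserves \emph{all} terminal cuts and multiway cuts. Our examples show that $2^{\Omega(\sqrt\kappa)}$ edges are needed.
\item The undirected lower bound on bits uses weights that are multiples of $1/q$ with $q=16\cdot8^D$. So a polynomial dependence on $q$ is unavoidable until $q$ reaches $2^{\Theta(\sqrt c)}$, while a further increase in precision costs at most a factor $\log c$ in the exponent.
\item We do not close this $\log c$ gap, and we do not obtain a running time that is both nearly-linear in $m$ and subexponential in $c$. Also, Liu, Peng and Sellke suggested that $O(kc)$ edges suffice for unit weights. Theorem~\ref{thm:Lower} rules this out for weights in $[1,2]$, but does not decide the unit-weight case.
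\end{enumerate}

\subsection{Paper Organization}
Section~\ref{sec:Prelim} contains preliminaries. Section~\ref{sec:Outline} outlines the construction and reduces it to finding one contractible edge. Section~\ref{sec:Few} finds such an edge when there are few terminals, and Section~\ref{sec:Many} handles any number of terminals. Section~\ref{sec:Expander} gives the nearly-linear time construction, and Section~\ref{sec:Lower} proves the lower bounds.

\section{Preliminaries}\label{sec:Prelim}

\subsection{General Notation}
Graphs may have parallel edges, and are undirected until Section~\ref{sec:LowerDirected}. For a vertex set $X$, we write $\partial X$ for the set of edges with exactly one end in $X$, and $d(X)=w(\partial X)$ for its weight. The set $X$ \emph{spans} an edge if it contains both ends, and \emph{touches} the edge if it contains at least one. We use the submodular inequality $d(X\cup Y)+d(X\cap Y)\le d(X)+d(Y)$. In running times, arithmetic on weights has unit cost, and the input has no isolated vertices.

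We work in one of two settings. In the \emph{two-way setting}, partitions have at most two parts. In the \emph{multiway setting}, they are arbitrary. Everything in Sections~\ref{sec:Prelim}--\ref{sec:Many} holds in both settings, except that running times refer to the two-way setting.

\subsection{Networks and Relevant Edges}

\begin{definition}
A \emph{network} is a graph with weights in $[1,2c]$ in which distinct edge sets have distinct weights, and every terminal is a leaf adjacent to a non-terminal. The edges at terminals are called \emph{ports}, and the other edges are \emph{inner}.
\end{definition}

We turn $G$ into a network as follows. Lower every weight above $c$ to $c$. Attach to each terminal a new leaf by an edge of weight $c$, and let this leaf take over as the terminal. Neither step changes $\min\{c,\lambda(\cP)\}$. Then add $\delta2^{-i}$ to the weight of the $i$-th edge, where $\delta>0$ is small enough to preserve all strict inequalities among the weights of edge sets and the number $c$. Algorithms treat $\delta$ as an infinitesimal.

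In a network, every partition $\cP$ has a unique \emph{min cut} $C$. Label each vertex by the part containing the terminals in its component after deleting $C$, and use any part if that component has no terminal. By minimality, $C$ is exactly the set of edges whose ends have different labels, and no other labeling that extends $\cP$ does better.

\begin{definition}
A min cut is \emph{small} if its weight is at most $c$. An edge is \emph{relevant} if it lies in some small min cut, and \emph{irrelevant} otherwise.
\end{definition}

A small min cut has at most $c$ edges. Contracting an irrelevant inner edge, and deleting the resulting loops, preserves every small min cut and decreases no cut value. In particular, it leaves the set of relevant edges unchanged. After any number of such contractions we may remove the perturbation, and the result is equivalent to $G$.

\subsection{Restriction to Regions}

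A \emph{region} of a network $N$ is a set $U$ of non-terminals. The network $\sub U$ consists of the edges touching $U$, where the outer end of each edge of $\partial U$ is replaced by its own new terminal. Its ports are thus the edges of $\partial U$.

\begin{lemma}\label{lem:Local}
Let $C$ be a min cut of $N$, and partition the terminals of $\sub U$ according to the labels of the vertices they replace. The min cut of this partition consists of the edges of $C$ that touch $U$. Hence an edge that is irrelevant in $\sub U$ is irrelevant in $N$.
\end{lemma}
\begin{proof}
A better labeling of $U$ in $\sub U$ would also improve the labeling of $N$.
\end{proof}

\subsection{Linked Sets}

A vertex set $X$ is \emph{linked} if $d(X)\le d(Y)$ whenever $X\cap S\subseteq Y\subseteq X$. The following is a form of the usual pushing argument for multiway cuts~\cite{Mar06}.

\begin{lemma}\label{lem:Linked}
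Let $C$ be a min cut, and let $X$ be the set of vertices whose label differs from a given label. Then $X$ is linked, $\partial X\subseteq C$, and $X$ touches every edge of $C$.
\end{lemma}
\begin{proof}
The last two claims are immediate. If $X\cap S\subseteq Y\subseteq X$, assign the given label to all of $X\bs Y$. The new cut is contained in $(C\bs\partial X)\cup\partial Y$, so $d(Y)\ge d(X)$.
\end{proof}

\subsection{Chunks}

We use a standard tree partition, which is applied to cut problems in a similar way in~\cite{KT11}.

\begin{lemma}\label{lem:Chunks}
Given a connected graph with at least $g\ge1$ marked edges, we can partition its edges in polynomial time into connected subgraphs, called \emph{chunks}, each with between $g$ and $3g$ marked edges.
\end{lemma}
\begin{proof}
Take a rooted spanning tree, and treat every other edge as a pendant edge at one of its ends. While at least $g$ marked edges remain, choose a deepest vertex $v$ with at least $g$ marked edges below it. Each branch below $v$ has at most $g$ marked edges, so some union of these branches has between $g$ and $2g$. Remove this union as a chunk. The final remainder contains the last $v$, and we add it to the last chunk.
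\end{proof}

Two chunks are \emph{separable} if they lie on opposite sides of a vertex bipartition of this graph with at most $c$ crossing edges. A maximum flow computation tests this. If no two chunks are separable, then for every small min cut $C$, all chunks with no edge in $C$ carry one common label. Indeed, each of them has a single label, and two with different labels would be separable.

\section{High Level Outline}\label{sec:Outline}

Following~\cite{KW20,Wah22}, we contract one edge at a time. The next two sections prove the following.

\begin{theorem}\label{thm:Irrelevant}
There is a function $f(c)=c^{O(\sqrt c)}$ such that every network with $k$ terminals and more than $k\cdot f(c)$ inner edges has an irrelevant inner edge. We can find one with high probability in $c^{O(\sqrt c)}\poly(m)$ time.
\end{theorem}

\begin{proof}[Proof of the size bound and Part~\ref{part:Poly} of Theorem~\ref{thm:Main}]
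Turn $G$ into a network, and contract irrelevant inner edges until at most $k\cdot f(c)$ inner edges remain. Then remove the perturbation.
\end{proof}

These contractions preserve the set of relevant edges, so we also get the following.

\begin{corollary}\label{cor:Count}
A network with $k$ terminals has at most $k(f(c)+1)$ relevant edges.
\end{corollary}

The main case of Theorem~\ref{thm:Irrelevant} is a network with $\poly(c)$ ports. A region with $b$ ports has exponentially many boundary labelings in $b$, and each could in principle make new edges relevant. We show that few of these labelings are ever used deep inside a large network.

We find nested regions $R_0\supseteq R_1\supseteq\dots\supseteq R_r$, with $r\approx\sqrt c$, each having $\poly(c)$ ports and a $1/\poly(c)$ fraction of the edges of the previous one. We arrange that the ports of $R_{i-1}$ lie in at most two components once $R_i$ is removed. A small min cut has at most $\sqrt c$ edges in one of the $r$ rings between consecutive regions. Such a cut breaks the ring into $O(\sqrt c)$ connected parts, so it induces one of only $c^{O(\sqrt c)}$ partitions on the inner side of the ring. Each partition determines the cut from there inward. Hence $R_r$ spans only $c^{O(\sqrt c)}$ relevant edges. The use of nested rings is reminiscent of the irrelevant vertex method~\cite{RS95}.

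The construction of the regions can get stuck only if all small cuts are very unbalanced. In that case a sampling argument finds an irrelevant edge directly. The same sampling argument then gives the linear dependence on $k$.

\section{Networks with Few Terminals}\label{sec:Few}

\subsection{Unbalanced Cuts}

The next lemma uses random sinks, in the spirit of the sampling arguments in~\cite{MR14,CCH+16}.

\begin{lemma}\label{lem:Sample}
Let $N$ be a network whose ports have total weight at most an integer $\kappa\ge1$. Let $A$ be a set of inner edges forming a connected subgraph, and put $x=|A|/\kappa$. Suppose that $\nu\ge1$, $x\ge8$ and $x\ge64\nu\ln x$, and that every relevant edge of $A$ touches a linked set that touches at most $\nu$ edges of $A$. Then with high probability we can find an irrelevant edge of $A$ in polynomial time.
\end{lemma}
\begin{proof}
Sample each edge of $A$ independently with probability $1/(2\nu)$. Among the vertex sets that contain $S$ and touch no sampled edge, let $Z$ be the largest one minimizing $d(Z)$. It is found by a maximum flow computation, and $|\partial Z|\le d(Z)\le d(S)\le\kappa$.

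Suppose that $X$ is linked and touches no sampled edge. As $X\cap S\subseteq X\cap Z\subseteq X$, we have $d(X\cap Z)\ge d(X)$. Submodularity gives $d(X\cup Z)\le d(Z)$, and so $X\subseteq Z$. By the hypothesis and a union bound over $\nu$ edges, every relevant edge of $A$ therefore touches $Z$ with probability at least $1/2$.

Let $A_Z$ be the set of edges of $A$ touching $Z$. Since $A$ is connected, $A_Z$ is determined by $A\cap\partial Z$ and by whether one fixed vertex of $A$ lies in $Z$. So there are at most $2(ex)^\kappa$ possible sets $A_Z$. No edge of $A_Z$ is sampled, which gives
\[
\Pr\big[\,|A_Z|\ge|A|/8\,\big]\le2(ex)^\kappa\exp\Big(-\frac{|A|}{16\nu}\Big)\le2(ex)^\kappa x^{-4\kappa}\le\frac18.
\]
Thus $\mathbb E|A_Z|\le|A|/4$, and some edge of $A$ touches $Z$ with probability at most $1/4$. Repeat the experiment $O(\log m)$ times, and return the edge that touches $Z$ least often. By a Chernoff bound, it is irrelevant with high probability.
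\end{proof}

For the rest of this section, $N$ is a network with $m$ edges and $p\ge1$ ports, and
\[
K=\max\{256,\ 2cp,\ \lceil\ln m\rceil\}.
\]
In particular, $K$ bounds both $c$ and the total weight of the ports.

\begin{lemma}\label{lem:Split}
Let $Q$ be a connected region spanning $n\ge K^4$ edges. In polynomial time, we can find either an irrelevant inner edge, or a bipartition of $Q$ with at most $c$ crossing edges in which each side spans at most $(1-\frac1{2K^4})n$ edges.
\end{lemma}
\begin{proof}
Mark all edges spanned by $Q$, and partition them into chunks with $g=\lfloor n/K^4\rfloor\ge n/(2K^4)$. If two chunks are separable, the corresponding bipartition is as required.

Otherwise, consider a small min cut $C$. There are more than $c$ chunks, and those avoiding $C$ have a common label. Let $X$ be the set of vertices of $N$ without this label. By Lemma~\ref{lem:Linked}, $X$ is linked and touches every edge of $C$. It touches edges of at most $c$ chunks, hence at most $\nu=3cg\le3n/K^3$ of the edges spanned by $Q$. Since
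\[
64\nu\ln(n/K)\le192n/K^2\le n/K,
\]
Lemma~\ref{lem:Sample} applies with $\kappa=K$.
\end{proof}

\subsection{Nested Regions}

For regions $Q\subseteq R$, we say that $Q$ is \emph{shielded in $R$} if at most two components of $\sub R-Q$ contain terminals of $\sub R$.

\begin{lemma}\label{lem:Zoom}
Let $R$ be a connected region with $|\partial R|\le K^8$ that spans $n\ge16K^{14}$ edges. In polynomial time, we can find either an irrelevant inner edge, or a connected region $Q\subseteq R$ such that
\begin{enumerate}
\item $Q$ spans at least $n/(10K^{14})$ edges,
\item $|\partial Q|\le|\partial R|+K^6$, and
\item $Q$ is shielded in $R$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Lambda=4K^8$. We maintain a partition of $R$ into connected pieces, starting with $R$ itself. In one round, we apply Lemma~\ref{lem:Split} to every piece spanning more than $n/\Lambda$ edges, and replace that piece by the connected components of the two sides. We stop if an irrelevant edge is found.

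After $K^5$ rounds, every piece spans at most $n/\Lambda$ edges, because $e^{-K/2}\le1/\Lambda$. Each piece has gained at most $K^5c\le K^6$ boundary edges. At most $\Lambda$ pieces are split per round, so at most $K^5\Lambda c\le4K^{14}\le n/4$ edges join different pieces. As $R$ is connected, there are at most $5K^{14}$ pieces.

Contract each piece in $\sub R$ to a vertex, and take a minimal tree containing all terminals of $\sub R$. It has at most $K^8$ leaves, so at most $K^8$ pieces have degree three or more in it. These pieces span at most $K^8n/\Lambda=n/4$ edges in total. The other pieces span at least $n/2$ edges, so one of them, $Q$, spans at least $n/(10K^{14})$. Removing $Q$ leaves at most two components of the tree. All pieces are connected, so $Q$ is shielded in $R$.
\end{proof}

The \emph{ring} between $R$ and $Q$ is the set of edges that touch $R$ but not $Q$.

\begin{lemma}\label{lem:Ring}
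Let $Q$ be shielded in $R$ with $|\partial Q|\le K^8$, and let $t\ge1$ be an integer. There is a set $M$ of at most $c(2K^8)^t(t+2)^{t+2}$ edges with the following property. If a small min cut $C$ of $N$ has at most $t$ edges in the ring between $R$ and $Q$, then $M$ contains every edge of $C$ spanned by $Q$. We can compute $M$ in $(Kt)^{O(t)}\poly(m)$ time.
\end{lemma}
\begin{proof}
Work in $\sub R$, where the terminals inherit their labels from $N$. Let $W$ be the union of the at most two components of $\sub R-Q$ that contain terminals. Let $Q'$ consist of all vertices outside $W$. Then $Q'$ is a region containing $Q$, and $\partial Q'\subseteq\partial Q$. Let $P\subseteq W$ be the set of outer ends of $\partial Q'$, so $|P|\le K^8$.

In each component of $W$, fix a minimal tree containing its vertices of $P$. The vertices of $P$ and the vertices of degree at least three divide these trees into fewer than $2K^8$ paths. All edges of the trees belong to the ring. Hence at most $t$ of the paths contain an edge of $C$. Deleting the edges and interior vertices of those paths leaves at most $t+2$ subtrees. They cover $P$, and each has a single label.

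The partition of $P$ by labels is therefore determined by a set of at most $t$ paths and a partition of at most $t+2$ subtrees. There are at most $(2K^8)^t(t+2)^{t+2}$ choices. By Lemma~\ref{lem:Local}, each choice determines the edges of $C$ that touch $Q'$. For every choice, we compute the corresponding min cut of $\sub{Q'}$, and add it to $M$ if it is small. In the two-way setting, this takes one maximum flow computation per choice.
\end{proof}

\begin{lemma}\label{lem:Few}
In a network with $p\ge1$ ports and more than $(cp)^{O(\sqrt c)}$ inner edges, with high probability we can find an irrelevant inner edge in $(cp)^{O(\sqrt c)}\poly(m)$ time.
\end{lemma}
\begin{proof}
Edges in components without terminals are irrelevant, so assume there are no such edges. The inner edges then form at most $p$ components. Let $R_0$ be the vertex set of the one with the most edges, and put $r=\lceil\sqrt c\rceil$ and $t=\lfloor\sqrt c\rfloor$. Suppose that the number of inner edges exceeds
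\begin{equation}\label{eq:Threshold}
K\cdot(10K^{14})^r\cdot\big(16K^{14}+rc(2K^8)^t(t+2)^{t+2}\big).
\end{equation}
Apply Lemma~\ref{lem:Zoom} $r$ times. Unless we find an irrelevant edge, we obtain regions $R_0\supseteq\dots\supseteq R_r$, each shielded in the previous one. The boundary condition holds throughout, since $|\partial R_i|\le K+iK^6\le K^8$.

Let $M_i$ be the set given by Lemma~\ref{lem:Ring} for $R_{i-1}$ and $R_i$. The $r$ rings are disjoint, so every small min cut has at most $t$ edges in one of them. Hence every relevant edge spanned by $R_r$ lies in $M_1\cup\dots\cup M_r$. By~\eqref{eq:Threshold}, $R_r$ spans an edge outside this union, and we return it.

It remains to remove the dependence of $K$ on $m$. The quantity~\eqref{eq:Threshold} plus $p$ is at most $K^a$ for some integer $a=O(\sqrt c)$, so the procedure works whenever $m>K^a$. If $K=\max\{256,2cp\}$, then $K^a=(cp)^{O(\sqrt c)}$. If $K=\lceil\ln m\rceil$, the inequality $y^b\le b^be^y$ gives $K^{2a}\le3(2a)^{2a}m$. In this case $m>K^a$ as soon as $m>3(2a)^{2a}=c^{O(\sqrt c)}$. The same inequality bounds the running time.
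\end{proof}

\section{Networks with Many Terminals}\label{sec:Many}

We first divide the network into regions in which every small cut isolates few terminals, in the manner of~\cite{KT11,CDK+21}.

\begin{lemma}\label{lem:Decompose}
Given a network with $k$ terminals, we can partition its non-terminals in polynomial time into connected regions $U$ with $\sum_U|\partial U|\le3k$, such that the following holds. For every region $U$ and every small min cut $C$ of $\sub U$, some linked set $X$ of $\sub U$ has $\partial X\subseteq C$, touches every edge of $C$, and contains at most $9c^2$ terminals.
\end{lemma}
\begin{proof}
Start with the connected components of the non-terminals. If a region $U$ has at least $3c$ boundary edges, mark the ports of $\sub U$ and partition $\sub U$ into chunks with $g=3c$. If two chunks are separable, split $U$ along the corresponding bipartition, and pass to connected components. Repeat while possible.

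A split into $U_1$ and $U_2$ has $|\partial U_1|,|\partial U_2|\ge3c$ and $|\partial U_1|+|\partial U_2|\le|\partial U|+2c$. It therefore lowers the potential $\sum_U\max\{0,|\partial U|-3c\}$ by at least $c$. Passing to components does not raise the potential, which is initially at most $k$. So there are at most $k/c$ splits, and in the end $\sum_U|\partial U|\le3k$.

Now fix a final region $U$ and a small min cut $C$ of $\sub U$. At most $c$ chunks meet $C$, and they contain at most $9c^2$ ports. The other chunks have a common label, and we let $X$ be the set of vertices without that label. If there are no other chunks, or if $|\partial U|<3c$, then $\sub U$ has at most $9c^2$ terminals and we may use any label. Lemma~\ref{lem:Linked} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Irrelevant}]
Let $F=c^{O(\sqrt c)}$ be an integer such that Lemma~\ref{lem:Few} applies to networks with at most $10c^2$ ports and more than $F$ inner edges. Put $\nu=3c(F+1)$. Choose $x_0=O(\nu\log\nu)$ such that $x\ge8$ and $x\ge64\nu\ln x$ for all $x\ge x_0$, and set $f(c)=3(1+2cx_0)$.

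Apply Lemma~\ref{lem:Decompose}. At most $3k$ edges join different regions, so some region $U$ spans more than $2cx_0|\partial U|$ edges. If $\partial U$ is empty, all these edges are irrelevant. Otherwise, by Lemma~\ref{lem:Local}, it suffices to find an irrelevant inner edge of $\sub U$.

Let $A$ be the set of edges spanned by $U$. Mark all of them, and partition them into chunks with $g=F+1$. For each chunk, use a unit-capacity maximum flow to test whether it lies in a region $Q\subseteq U$ with $|\partial Q|\le10c^2$. If so, Lemma~\ref{lem:Few} finds an irrelevant inner edge of $\sub Q$, and we are done by Lemma~\ref{lem:Local}.

Suppose that no chunk lies in such a region. Let $e\in A$ belong to a small min cut of $\sub U$, and let $X$ be the linked set from Lemma~\ref{lem:Decompose}. The region $X\cap U$ has at most $c+9c^2\le10c^2$ boundary edges, so it contains no whole chunk. Every chunk with a vertex in $X$ therefore contains an edge of $\partial X$. Consequently $X$ touches $e$, and touches at most $\nu$ edges of $A$. Lemma~\ref{lem:Sample} now applies to $\sub U$ with $\kappa=2c|\partial U|$.

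In the multiway setting, the same procedure succeeds with positive probability if the min cuts in Lemma~\ref{lem:Ring} are found by exhaustive search. So an irrelevant inner edge exists in that setting as well.
\end{proof}

\section{Nearly-Linear Time Construction Using Expanders}\label{sec:Expander}

This section is in the two-way setting, and follows the expander approach of~\cite{LPS19,CDK+21}. The volume $\vol(X)$ is the sum of the unweighted degrees of the vertices in $X$.

\begin{lemma}[Theorem 1.2 of~\cite{SW19}]\label{lem:Expander}
Given an unweighted graph with $m$ edges and $\phi\in(0,1)$, with high probability we can partition its vertices in $O(\phi^{-1}m\log^4m)$ time so that $O(\phi m\log^3m)$ edges join different parts, and every part $V_i$ satisfies
\[
|E(X,V_i\bs X)|\ge\phi\min\{\vol(X),\vol(V_i\bs X)\}\qquad\text{for all }X\subseteq V_i.
\]
Here volumes are measured in the whole graph.
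\end{lemma}

\subsection{Listing the Relevant Edges}

\begin{lemma}\label{lem:List}
Let $N$ be a network with $m$ edges, and let $\nu\ge c$. Suppose that every vertex bipartition with at most $c$ crossing edges has a side of volume at most $\nu$. Then we can list the relevant edges of $N$ in $m\cdot\nu^{O(c)}$ time.
\end{lemma}
\begin{proof}
For a terminal $s$, let $\cX_s$ be the family of connected sets that contain $s$, have volume at most $\nu$, and have at most $c$ boundary edges. Such a set is found by a search from $s$ that examines at most $\nu$ edges and declines to cross at most $c$ of them. So $|\cX_s|\le(\nu+1)^c$, and we can list $\cX_s$ in $\nu^{O(c)}$ time.

Take a small min cut, and let $Z$ be a side of volume at most $\nu$. Each component $X$ of $Z$ with nonempty boundary contains a terminal $s$, since otherwise we could relabel it. Thus $X\in\cX_s$. Moreover, $\partial X$ is the min cut for $(X\cap S,S\bs X)$: a better set with the same terminals could replace $X$ inside $Z$. It therefore suffices to test, for each listed $X$ with $d(X)\le c$, whether $\partial X$ is this min cut.

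Put $S_1=X\cap S$ and $S_2=S\bs X$. The min cut for $(S_1,S_2)$ is small. So for some $j\in\{1,2\}$ with $|S_j|\le\nu$, it is the boundary of a set contained in
\[
W_j=\bigcup_{s\in S_j}\ \bigcup_{Y\in\cX_s}Y
\]
whose terminals are exactly $S_j$. For each $j$ with $|S_j|\le\nu$, we find the best such set by a maximum flow computation, after merging all vertices outside $W_j$ into one. The merged graph has $\nu^{O(c)}$ edges. We output $\partial X$ if no lighter cut is found.
\end{proof}

\begin{proof}[Proof of Part~\ref{part:Linear} of Theorem~\ref{thm:Main}]
Attach the new terminal leaves as in Section~\ref{sec:Prelim}. Let $m_0$ be the resulting number of edges, and put $\phi=1/(\gamma f(c)\log^3m_0)$ for a large constant $\gamma$. We proceed in rounds.

At the start of a round, merge parallel edges by adding their weights, cap the weights at $c$, and perturb them. This gives a network $N$ with some number $m$ of edges. Apply Lemma~\ref{lem:Expander}, ignoring the weights. To keep the failure probability polynomially small in $m_0$, we run it on $\lceil m_0/m\rceil$ disjoint copies of $N$, and use the copy with the fewest edges between parts.

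For a part $V_i$, let $U=V_i\bs S$. Consider a bipartition of $\sub U$ with at most $c$ crossing edges. Restrict it to $U$, and extend it to $V_i$ by placing terminals with their neighbors when those lie in $V_i$. One side then has volume at most $c/\phi$ in $N$. The corresponding side in $\sub U$ has volume at most $2c/\phi+c$. So Lemma~\ref{lem:List} applies to $\sub U$ with $\nu=3c/\phi$.

Contract all inner edges of $N$ that are relevant in none of the networks $\sub U$, and remove the perturbation. This preserves equivalence by Lemma~\ref{lem:Local}. The networks $\sub U$ have $k+O(\phi m\log^3m_0)$ ports in total. By Corollary~\ref{cor:Count}, at most $m/2+O(kf(c))$ edges remain. After $O(\log m_0)$ rounds, the graph has $O(kf(c))$ edges. Each round takes $m_0\cdot\nu^{O(c)}$ time, and $\nu^{O(c)}=c^{O(c^{3/2})}\log^{O(c)}m_0$.
\end{proof}

\subsection{Offline Dynamic Connectivity}

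\begin{proof}[Proof of Theorem~\ref{thm:Dynamic}]
Cut-equivalence is preserved when the same edges between terminals are added to both graphs, and when the terminal set shrinks. Recursively halve the sequence of operations. For an interval $I$, let $S_I$ be the at most $2|I|$ vertices named in $I$, and let $G_I$ consist of the edges inserted before $I$ and not deleted by its end.

If $J$ is a half of $I$, then $S_J\subseteq S_I$, and $G_J$ is obtained from $G_I$ by adding at most $|I|$ edges with ends in $S_I$. We thus get a sparsifier for $(G_J,S_J)$ by adding these edges to one for $(G_I,S_I)$ and sparsifying again. At each of the $O(\log T)$ levels, we apply Part~\ref{part:Linear} of Theorem~\ref{thm:Main} to the disjoint union of all these graphs, which has $T\cdot c^{O(\sqrt c)}$ edges. A query is answered by a maximum flow in the sparsifier for its one-element interval.
\end{proof}

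\section{Lower Bounds}\label{sec:Lower}

Both bounds use a dimension count of the kind used in~\cite{KR13}.

\begin{lemma}\label{lem:Dimension}
For $\theta\in[0,\frac12]^M$, let $G_\theta$ be a graph with terminal set $S$. Suppose that $M$ fixed bipartitions of $S$ have cut values $a_j+\eta\theta_j<c$ in $G_\theta$, where $a_j$ and $\eta>0$ do not depend on $\theta$. Then for some $\theta$, every graph with the same cut values up to $c$ has at least $M$ edges. Also, encoding these values for $\theta\in\{0,\frac12\}^M$ requires $M$ bits.
\end{lemma}
\begin{proof}
In a graph with fewer than $M$ edges, the vector of these $M$ values is the image of the weight vector under a $0/1$ matrix with fewer than $M$ columns. It therefore lies in one of finitely many proper subspaces of $\mathbb R^M$, and these cannot cover a box. For the last claim, different $\theta$ give different values.
\end{proof}

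The constructions start from auxiliary costs $\omega\ge0$, and give each edge the weight $1+\eta\omega$, where $\eta\sum_e\omega(e)<1$. All weights then lie in $[1,2]$. A min cut first minimizes its number of edges, and subject to this, its total cost.

\subsection{Undirected Graphs}

We build a path with $2^D$ possible cut positions, one of which is selected by $D$ terminals. Each of these terminals acts on the path through a binary tree. We then add edges of cost zero so that every level of every tree is cut exactly once.

\begin{proof}[Proof of Part~\ref{part:Undirected} of Theorem~\ref{thm:Lower}]
Let $n=2^D$. Take terminals $s,t,b_0,\dots,b_{D-1}$ and the following edges.
\begin{enumerate}
\item The \emph{spine} is a path $s=z_0,z_1,\dots,z_n,z_{n+1}=t$. The edge $z_yz_{y+1}$ has cost
\[
y^2-(n-1)y+n^2+\theta_y,
\]
where $\theta_0,\dots,\theta_{n-1}\in[0,\frac12]$ and $\theta_n=0$.
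\item For each $i$, there is a complete binary tree $T_i$ of depth $D$, with root $b_i$, new internal vertices, and leaves $z_1,\dots,z_n$ from left to right. An edge of $T_i$ with $\ell$ leaves below it has cost $2^i\ell$.
\item For each $i$ and each $0\le j<D$, let $u_1,\dots,u_h$ be the vertices of $T_i$ at depth $j$, from left to right. Let $u'$ and $u''$ denote the left and right children of $u$. Add new edges of cost $0$ to complete the path
\[
s,\ u_1',u_1,u_1'',\ u_2',u_2,u_2'',\ \dots,\ u_h',u_h,u_h'',\ t.
\]
\end{enumerate}
The spine and the paths in the third item partition the edges into $L=D^2+1$ paths from $s$ to $t$, which we call \emph{wires}. The costs are nonnegative, and their sum is at most $(n+1)^3+Dn^2<8n^3$. So we may take $\eta=1/(8n^3)$.

For $x=\sum_ix_i2^i\in\{0,\dots,n-1\}$, consider the bipartition with \emph{source side} $\{s\}\cup\{b_i:x_i=1\}$, where the other terminals form the \emph{sink side}. We claim that its cut value is
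\begin{equation}\label{eq:Value}
L+\eta\,(n^2+xn-x^2+\theta_x).
\end{equation}
This number is less than $L+1\le c$.

\smallskip\noindent\emph{Lower bound on the value.}
Every cut has at least $L$ edges, and a cut with more edges weighs more than~\eqref{eq:Value}. So consider a cut with exactly one edge on each wire. Let $z_yz_{y+1}$ be its spine edge, so that the leaves on the source side are $z_1,\dots,z_y$.

The cut meets the path in $T_i$ from $b_i$ to each leaf on the opposite side. An edge lying on $\ell$ root-to-leaf paths costs $2^i\ell$. So the cut costs at least $2^i(n-y)$ in $T_i$ if $x_i=1$, and at least $2^iy$ if $x_i=0$. Its total cost is therefore at least
\begin{align*}
&x(n-y)+(n-1-x)y+y^2-(n-1)y+n^2+\theta_y\\
&\qquad=n^2+xn-x^2+(y-x)^2+\theta_y.
\end{align*}
Since all $\theta_y$ lie in $[0,\frac12]$, this is smallest at $y=x$.

\smallskip\noindent\emph{Upper bound on the value.}
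Put $z_1,\dots,z_x$ on the source side and the other leaves on the sink side. Call a vertex of $T_i$ \emph{mixed} if it has leaves of both sides below it. Put each mixed vertex on the side of $b_i$, and every other vertex on the side of its leaves. This rule is consistent at the root, which is mixed unless $x=0$, and in that case lies on the sink side.

The cut edges of $T_i$ are those directly above the maximal subtrees whose leaves are all opposite to $b_i$. So the bounds on the cost above hold with equality.

At each depth of $T_i$ there is at most one mixed vertex $u$. The vertices at that depth to its left, with their children, are on the source side. Those to its right, with their children, are on the sink side. The child $u'$ is on the source side or is mixed, and the child $u''$ is on the sink side or is mixed. Hence along the corresponding wire, all source-side vertices precede all sink-side vertices. This also holds when there is no mixed vertex at that depth. Every wire is thus cut exactly once, which proves~\eqref{eq:Value}.

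\smallskip
Finally, take $\lfloor k/(D+2)\rfloor$ disjoint copies with independent parameters $\theta$, and add isolated terminals to reach $k$. Use the above bipartitions in one copy at a time, with all other terminals on the sink side. Lemma~\ref{lem:Dimension} applies with $M=\lfloor k/(D+2)\rfloor\cdot2^D$. For $\theta_y\in\{0,\frac12\}$, all weights are multiples of $1/(16\cdot8^D)$.
\end{proof}

\subsection{Directed Graphs}\label{sec:LowerDirected}

The value of a directed cut is the weight of the arcs leaving its source side. An arc in the opposite direction is free. This lets a terminal act on every position of the spine at the price of one cut arc.

\begin{proof}[Proof of Part~\ref{part:Directed} of Theorem~\ref{thm:Lower}]
Let $r=c-2$. The terminals are $s$, $t$ and a set $B$ of $k-2$ others. List the $r$-element subsets of $B$ as $B_1,\dots,B_n$, and let $\theta\in[0,\frac12]^n$.

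Take a directed path $s=z_0,\dots,z_n=t$ whose $j$-th arc has cost $2rj+\theta_j$. For each $b\in B$, take a directed path $b=p_{b,0},\dots,p_{b,n}=t$ whose $j$-th arc has cost $2(n-j)$ if $b\in B_j$, and $2(n-j)+1$ otherwise. For $0<j<n$, add $c$ parallel arcs of cost $0$ from $p_{b,j}$ to $z_j$. Choose $\eta>0$, independent of $\theta$, with $\eta\sum_e\omega(e)<1$.

Consider the source side $\{s\}\cup B_x$. Every cut contains an arc from each of the $r+1$ paths that start there. Suppose that it has no other arcs, and that it contains arc $y$ of the first path and arc $y_b$ of the path from $b\in B_x$. The parallel arcs force $y_b\le y$. The cost is then
\[
2rn+\theta_y+\sum_{b\in B_x}2(y-y_b)+|\{b\in B_x:b\notin B_{y_b}\}|.
\]
This is at least $2rn+1$ unless $y_b=y$ for all $b\in B_x$ and $B_y=B_x$. That choice is a valid cut, with the paths from $B\bs B_x$ lying entirely on the sink side. So the cut value is $r+1+\eta(2rn+\theta_x)<c$, and Lemma~\ref{lem:Dimension} applies with $M=\binom{k-2}{c-2}$.
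\end{proof}

\end{document}
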